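\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ap}{a^{per}}
\newcommand{\ta}{\tilde a}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}}
\newcommand{\finpf}{\hfill$\diamondsuit$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{\bf Remark\/}
\numberwithin{equation}{section}

\begin{document}

\title{On the homogenization of elliptic systems in non-divergence form: local defects and a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider linear second-order elliptic systems $-a_{ij}\partial_{ij}u=f$ in dimension $d\geq2$. For a single real equation whose coefficient is periodic up to a local defect, homogenization and the Calder\'on--Zygmund estimate hold whatever the ellipticity ratio. The case of systems was left open by Blanc, Le Bris and Lions. We show that, for any number $m\geq2$ of unknowns, it is governed by the sharp threshold $\sup\|a-I\|=1/\sqrt d$. Below the threshold, the estimate and the homogenization theorem extend, with a matrix-valued invariant measure, and limits of Dirichlet problems in convex domains are again elliptic systems. Above it, \emph{every} linear operator is a limit of solution operators of Dirichlet problems with smooth coefficients. Moreover, one compactly supported defect may add a Dirac mass to the homogenized equation and, for even $m$, every constant-coefficient second-order system, elliptic or not, is a periodic homogenized limit. At arbitrary contrast, we prove that the estimate is equivalent to two Liouville properties and that it implies homogenization in the whole space.
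\end{abstract}

\noindent{\bf Keywords:} Homogenization; elliptic systems; non-divergence form; $L^p$ estimates; defects; $G$-closure.

\medskip
\noindent{\bf AMS subject classification:} 35B27, 35J47, 35B45, 35B53

\tableofcontents

\section{Introduction}

\paragraph{Motivation.} We study the highly oscillatory system
\begin{equation}\label{eq:main}
-a_{ij}(x/\ep)\,\partial_{ij}u^\ep=f,
\end{equation}
where $u^\ep$ takes values in $\RR^m$ and the $a_{ij}$ are $m\times m$ matrices. The case $m=1$ is well understood. For a periodic coefficient, the homogenized equation is obtained by averaging against a positive invariant measure \cite{Fre,BLP}. Avellaneda and Lin \cite{AL89,AL91} proved uniform $C^{1,1}$ bounds, together with the estimate
\begin{equation}\label{eq:CZ}
\|D^2u\|_{L^q(\RR^d)}\leq C_q\,\|a_{ij}\partial_{ij}u\|_{L^q(\RR^d)},\qquad 1<q<+\infty .
\end{equation}
Blanc, Le Bris and Lions \cite[Propositions 3.1 and 4.1]{BLL} showed that \eqref{eq:CZ} and the invariant measure survive the addition of a local defect $\ta\in L^r$. The defect is then invisible in the homogenized equation (see \cite{BJL,BLL2,HM} for later developments). Their results in divergence form also apply to systems. Those in non-divergence form rest on the maximum principle, and \cite[Remark 8]{BLL} leaves three points open for systems: the periodic estimate, its stability under defects, and the very definition of an invariant measure.

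We settle these three points. The answer depends on the \emph{contrast} $\kappa(a)=\sup_x\|a(x)-I\|$, and it changes at the same value for all $m\geq2$.

When $\kappa(a)<1/\sqrt d$, estimate \eqref{eq:CZ} holds for every $q$ and \eqref{eq:main} homogenizes. In a convex domain, any limit of Dirichlet problems whose contrasts stay below such a value is the Dirichlet problem for an elliptic system of second order.

At any larger contrast, nothing of this remains, although the systems are still smooth and uniformly strongly elliptic. Our main result is that the solution operators of the Dirichlet problem are then \emph{dense in the set of all linear operators}, even when $a=I$ outside a set of small measure. Related failures occur in the setting \eqref{eq:main}. A periodic system may homogenize to the wave equation. A single fixed defect in the Laplacian may lead to the limit problem
$$-\Delta u=f+\ell(f)\,c\,\delta_0 ,$$
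with $c\in\RR^m\setminus\{0\}$ and $\ell$ a nonzero linear form.

At arbitrary contrast, we show that \eqref{eq:CZ} holds for one $q$ if and only if it holds for all $q$, and if and only if two Liouville properties are satisfied. These properties replace the maximum principle. They yield an invariant measure, correctors, a rate of convergence and uniform $C^{1,1}$ bounds.

Some ingredients are classical. The sufficiency of $\kappa(a)<1/\sqrt d$ for $q=2$ is the argument of Cordes and Talenti \cite{Cor,Tal}, extended to systems by Campanato \cite{Cam}. Homogenization under conditions of this type has been studied for scalar equations in \cite{ZS,Spr} and for planar Beltrami operators in \cite{Sir}. Cordes' condition is known to be optimal for the $H^2$ theory of scalar equations with \emph{discontinuous} coefficients \cite{Tal}; the obstruction found here occurs for smooth coefficients and has no scalar analogue. Our first Liouville property parallels the microscopic and macroscopic stability conditions of \cite{GMT} in elasticity. The closest relative of our density theorem is the closure theorem of Camar-Eddine and Seppecher \cite{CES} for elastic energies, in which the contrast is unbounded and the limits remain nonnegative and symmetric. Our examples use corrugations in the manner of Nash and Gromov \cite{Nash,Gro}, and zero-energy resonances as in the theory of point interactions \cite{AGHH}. We know of no earlier homogenization theory for \eqref{eq:main} with $m\geq2$ beyond conditions of Cordes type.

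\paragraph{Mathematical setting.} Throughout, $d\geq2$ and repeated indices are summed. We denote by $\HH$ the space of Hessians $H=(H_{ij})$, $H_{ij}=H_{ji}\in\RR^m$, with its Euclidean structure, and we set
$$a:H=a_{ij}H_{ij},\qquad a[\xi]=a_{ij}\xi_i\xi_j .$$
A tensor $b$ acts on $(\RR^m)^d$ by $(bp)_i=b_{ij}p_j$, and $\|b\|$ is the corresponding operator norm. The identity tensor $I$ gives the Laplacian. Note that $\kappa(a)<1$ implies strong ellipticity. If $a$ is symmetric with eigenvalues in $[\lambda,\Lambda]$, then $2a/(\lambda+\Lambda)$ has contrast at most $(\Lambda-\lambda)/(\Lambda+\lambda)$. Periodic means $\ZZ^d$-periodic, and $\langle\cdot\rangle$ is the mean over the unit cell $Q$.

As in \cite{BLL}, we consider $a=\ap+\ta$, where, for some $\lambda,\alpha>0$ and $1<r<+\infty$,
\begin{equation}\label{eq:hyp}
\left\{\begin{array}{l}
\ap\ \text{is periodic},\quad \ta\in L^r(\RR^d),\quad \ap,\ta\in C^{0,\alpha}_{\rm unif}(\RR^d),\\[2pt]
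\eta\cdot a(x)[\xi]\eta\geq\lambda|\xi|^2|\eta|^2\quad\text{and}\quad\eta\cdot\ap(x)[\xi]\eta\geq\lambda|\xi|^2|\eta|^2 .
\end{array}\right.
\end{equation}
Then $\ta$ is bounded and tends to zero at infinity. Increasing $r$ if necessary, we assume $r\neq d$.

We freely use the interior $W^{2,q}$ and Schauder theories for elliptic systems, and the fact that solutions are smooth, or analytic, wherever the coefficients are \cite{ADN,Mor}. For Fredholm operators we refer to \cite{Kato}.

Let $K=D^2\Delta^{-1}$ be the Fourier multiplier with symbol $\xi\otimes\xi/|\xi|^2$. The map $u\mapsto\Delta u$ is an isomorphism from $\{D^2u\in L^q(\RR^d)\}$, modulo affine functions, onto $L^q(\RR^d)$, and $\Delta C_c^\infty$ is dense in $L^q$. The system $a:D^2u=f$ therefore reads
$$Tg=f,\qquad\text{where}\quad g=\Delta u,\quad Tg=a:Kg .$$

For a smooth bounded domain $\Omega$, we say that the Dirichlet problem is \emph{well posed} if $-a:D^2u=f$ has exactly one solution $u=S_af$ in $H^2\cap H^1_0(\Omega)$ for each $f\in L^2(\Omega)$.

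\paragraph{Plan.} The criterion for \eqref{eq:CZ} is proved in Section~\ref{sec:estimate} and applied to homogenization in Section~\ref{sec:homog}. Section~\ref{sec:critical} identifies the critical contrast. Section~\ref{sec:periodic} determines the periodic homogenized limits above it. Section~\ref{sec:defects} treats defects above the critical contrast and contains the density result, Theorem~\ref{th:dense}.

\section{Estimate for systems in non-divergence form}\label{sec:estimate}

The two Liouville properties are the following.
\begin{description}
\item[(L1)] Every solution to $\ap:D^2u=0$ of the form $e^{i\xi\cdot x}w(x)$ or $(\xi\cdot x)^2c+w(x)$, with $\xi\in\RR^d$, $c\in\CC^m$ and $w$ periodic, is affine.
\item[(L2)] Every solution to $a:D^2u=0$ with $D^2u\in L^2(\RR^d)$ is affine.
\end{description}

\begin{theorem}\label{th:criterion}
Assume \eqref{eq:hyp}. The following statements are equivalent.
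\begin{description}
\item[(i)] For some $1<q<+\infty$, estimate \eqref{eq:CZ} holds for all $u\in C_c^\infty(\RR^d)$.
\item[(ii)] Properties (L1) and (L2) hold.
\item[(iii)] For all $1<q<+\infty$ and $f\in L^q(\RR^d)$, the system $-a:D^2u=f$ has a solution with $D^2u\in L^q(\RR^d)$. It is unique up to an affine function and satisfies \eqref{eq:CZ}.
\end{description}
If (L1) holds, then these statements are true for $\ap+t\ta$ for all but finitely many $t\in[0,1]$.
\end{theorem}

In the scalar case, one obtains the periodic estimate by multiplying the equation by the invariant measure, which puts it in divergence form. Positivity is essential there, so we use Floquet theory \cite{Kuc} instead. The defect is then handled by separating a bounded region from infinity, as in \cite{BLL}. Without a uniqueness argument, this gives a Fredholm operator rather than an invertible one.

\begin{lemma}\label{lm:per}
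Under (L1), $T^{per}=\ap:K$ is invertible on $L^q(\RR^d)$ for all $1<q<+\infty$, and the inverses agree on the intersections of these spaces.
\end{lemma}

\pf{Lemma \ref{lm:per}} Write $L^q(\RR^d)=\ell^q(\ZZ^d;V)$ with $V=L^q(Q;\CC^m)$, and identify $V$ with a space of periodic functions. Let $\hat g(\xi)=\sum_ne^{-i\xi\cdot n}g(\cdot+n)\in V$ be the Floquet transform, for $\xi\in\RR^d/2\pi\ZZ^d$. The functions whose transform is smooth and vanishes near $\xi=0$ are dense. On them, $T^{per}$ acts as multiplication by the symbol $e^{i\xi\cdot x}T(\xi)e^{-i\xi\cdot x}$, where
$$T(\xi)=\ap:(\nabla+i\xi)^{\otimes2}\Delta_\xi^{-1},\qquad\Delta_\xi=(\nabla+i\xi)\cdot(\nabla+i\xi).$$
This symbol is smooth away from the origin, with values in $\mathcal L(V)$.

Let $\Pi g=\langle g\rangle$. Near the origin, $T(\xi)=T(\xi,\xi/|\xi|)$, where
$$T(\xi,\nu)=\ap:(\nabla+i\xi)^{\otimes2}\Delta_\xi^{-1}(1-\Pi)+\ap[\nu]\,\Pi$$
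is smooth for $|\xi|<\pi$ and $|\nu|=1$.

By the local $W^{2,q}$ estimate and a linear homotopy to the Laplacian, $\ap:D^2$ is Fredholm of index zero from $W^{2,q}_{per}$ to $V$. Hence $T(\xi)$ and $T(0,\nu)$ are Fredholm of index zero. They are injective by (L1). For instance, if $T(0,\nu)g=0$, then $u=\frac12(\nu\cdot x)^2\Pi g+\Delta^{-1}(1-\Pi)g$ is a solution, so that $g=\Delta u=0$. Thus $T(\xi)$ is invertible for $\xi\neq0$, and $T(\xi,\nu)$ is invertible for small $\xi$ and all $\nu$.

Set $R(\xi)=T(\xi,e_1)^{-1}$ and $D_\nu=\ap[\nu]-\ap[e_1]$. The resolvent identity gives $\Sigma\,\Pi\,T(\xi,\nu)^{-1}=\Pi R$, where $\Sigma=I+\Pi RD_\nu$ is an $m\times m$ matrix. Since $\Pi R$ is onto, $\Sigma$ is invertible, and
$$T(\xi,\nu)^{-1}=R-R\,D_\nu\,\Sigma^{-1}\,\Pi R .$$
Using a partition of unity, we conclude that the inverse symbol is a finite sum $\sum_l\mu_l(\xi)R_l(\xi)$. Here each $R_l$ is smooth on the whole torus with values in $\mathcal L(V)$, and each $\mu_l$ is scalar, with $|\partial^\beta\mu_l(\xi)|\leq C_\beta|\xi|^{-|\beta|}$.

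The Fourier coefficients of $R_l$ are summable, so $R_l$ defines a bounded operator on $\ell^q(\ZZ^d;V)$. By the Mikhlin theorem and transference \cite{Gra}, $\mu_l$ is a multiplier of $\ell^q(\ZZ^d)$, hence of $\ell^q(\ZZ^d;L^q(Q))$ by Fubini's theorem. We obtain a bounded inverse, whose symbol does not depend on $q$. \finpf

\begin{lemma}\label{lm:fredholm}
Under (L1), for $0\leq t\leq1$, the operator $T_t=(\ap+t\ta):K$ is Fredholm of index zero on $L^q(\RR^d)$, and its kernel does not depend on $q\in(1,+\infty)$.
\end{lemma}

\pf{Lemma \ref{lm:fredholm}} Let $\zeta$ be a cut-off function, equal to $1$ on $B_R$ and supported in $B_{2R}$. We apply Lemma~\ref{lm:per} to $(1-\zeta)u$, with $R$ so large that the term containing $\ta$ is absorbed. We apply the local estimate on $B_{2R}$. Together they give
$$\|D^2u\|_{L^q}\leq C\left(\|(\ap+t\ta):D^2u\|_{L^q}+\|u\|_{W^{1,q}(B_{3R})}\right).$$
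Normalize $u$ so that $u$ and $\nabla u$ have mean zero on $B_{3R}$. The last term is then compact, so $T_t$ has closed range and finite-dimensional kernel. Its index is constant in $t$, hence zero.

Let $g\in L^q$ satisfy $T_tg=0$, and let $1<s<+\infty$. For large $R$, the operator $T'=T^{per}+t(1-\zeta)\ta:K$ is inverted on $L^q$ and on $L^s$ by the same Neumann series. By local regularity, $T'g=-t\zeta\ta:Kg$ belongs to $L^q\cap L^s$. Hence $g\in L^s$. \finpf

\pf{Theorem \ref{th:criterion}} Lemma~\ref{lm:fredholm} shows that (ii) implies (iii), which clearly implies (i).

Assume (i). Translating the test functions to infinity, we obtain \eqref{eq:CZ} for $\ap$, and then for $\ap(\cdot/\ep)$ with the same constant. Let $u$ be a solution as in (L1), and let $\zeta\in C_c^\infty$. If $u=e^{i\xi\cdot x}w$, we test the estimate with $\ep^2\zeta(x)u(x/\ep)$. If $u=\frac12(\xi\cdot x)^2c+w$, we test it with
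$$\zeta(x)\,e^{i\xi\cdot x/\sqrt\ep}\left(-\ep c+\ep^2w(x/\ep)\right).$$
In both cases, the Hessian of the test function is $\zeta\,(D^2u)(\cdot/\ep)$ times a function of modulus one, up to $O(\sqrt\ep)$. Thus $\|\zeta\,(D^2u)(\cdot/\ep)\|_{L^q}=O(\sqrt\ep)$. Since $|D^2u|$ is periodic, $D^2u=0$, and (L1) holds.

By density, (i) also shows that $T_1$ is injective on $L^q$. Lemma~\ref{lm:fredholm} then gives (L2).

Finally, under (L1), $T_t$ is an analytic family of Fredholm operators on a complex neighbourhood of $[0,1]$, and $T_0$ is invertible. The last assertion follows from the analytic Fredholm theorem. \finpf

\section{Application to homogenization}\label{sec:homog}

For a system, the invariant measure is a matrix whose rows solve the adjoint system. We never need to invert it.

\begin{theorem}\label{th:homog}
Assume \eqref{eq:hyp}, (L1) and (L2).
\begin{description}
\item[(a)] The periodic row vectors $\psi$ that solve $\partial_{ij}(\psi\,\ap_{ij})=0$ are H\"older continuous and form a space of dimension $m$. Let the rows of $M^{per}$ be a basis of this space, and set
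$$a^*=\langle M^{per}\ap\rangle,\qquad M^*=\langle M^{per}\rangle .$$
Then $a^*[\xi]$ is invertible for $\xi\neq0$. There is a unique $\tilde M\in L^r(\RR^d)$ such that $M=M^{per}+\tilde M$ solves $\partial_{ij}(Ma_{ij})=0$.
\item[(b)] Let $E=\{(H,F)\in\HH\times\RR^m:\ -a^*:H=M^*F\}$. For each $p=(H,F)\in E$, the corrector equation
$$-a:(H+D^2w_p)=F$$
has a solution $w_p=w_p^{per}+\tilde w_p$, with $w_p^{per}\in C^{2,\alpha}$ periodic and $D^2\tilde w_p\in L^r\cap L^\infty$. It is unique up to an affine function.
\item[(c)] Let $1<q<+\infty$ and $f\in L^q(\RR^d)$, and let $u^\ep$ solve \eqref{eq:main} with $D^2u^\ep\in L^q(\RR^d)$. Then $D^2u^\ep\rightharpoonup D^2u^*$ in $L^q$, where
\begin{equation}\label{eq:hom}
-a^*:D^2u^*=M^*f .
\end{equation}
If $f\in C_c^\infty$, then, with $p(x)=(D^2u^*(x),f(x))$ and $\nu_r=\min(1,d/r)$,
$$\left\|D^2u^\ep-D^2u^*-(D^2w_{p(x)})(x/\ep)\right\|_{L^q(\RR^d)}\leq C_f\,\ep^{\nu_r}.$$
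\item[(d)] Let $0<\beta<1$. If $u^\ep\in H^2$ solves \eqref{eq:main} in a ball $B_2(x_0)$, then
$$|D^2u^\ep(x_0)|\leq C\left(\|u^\ep\|_{H^1(B_2(x_0))}+\|f\|_{C^{0,\beta}(B_2(x_0))}\right),$$
with $C$ independent of $x_0$ and of $\ep\in(0,1]$.
\end{description}
\end{theorem}

\pf{Theorem \ref{th:homog}} {\it (a) and (b).} On $W^{2,q}_{per}$, the operator $\ap:D^2$ has index zero, and by (L1) its kernel consists of the constants. The annihilator of its range therefore has dimension $m$. These annihilators are nested as $q$ varies, so they coincide. Thus $\psi\in L^s_{per}$ for all $s<+\infty$.

Let $K_{ij}=\partial_{ij}\Delta^{-1}(1-\Pi)$ on the torus. Since $K_{ij}(\psi\ap_{ij})=0$, the function $(K_{ij}\psi)\ap_{ij}$ is a commutator applied to $\psi$. The kernel of this commutator is $O(|x-y|^{\alpha-d})$, and it varies by $O(|x-x'|^\alpha|x-y|^{-d})$ when $|x-y|\geq2|x-x'|$. So the commutator maps $L^s$ into a H\"older space for large $s$. Schauder theory for the transposed system, applied to $\Delta^{-1}(1-\Pi)\psi$, shows that $\psi$ is H\"older continuous.

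By the Fredholm alternative, $-\ap:(H+D^2w)=F$ has a periodic solution $w=w_p^{per}$ exactly when $p=(H,F)\in E$. If $a^*[\xi]c=0$ with $\xi\neq0$, this gives a solution $\frac12(\xi\cdot x)^2c+w$ of the homogeneous system, and $c=0$ by (L1).

The equation for $\tilde M$ means that $\int\tilde M\,Tg=-\int M^{per}\ta:Kg$ for all $g\in L^{r'}$. It has a unique solution in $L^r$ because $T$ is invertible on $L^{r'}$. Theorem~\ref{th:criterion} also solves
$$-a:D^2\tilde w_p=\ta:(H+D^2w_p^{per})\in L^r,$$
and $D^2\tilde w_p$ is bounded by the Schauder estimate. We normalize $w_p(0)=0$, $\nabla w_p(0)=0$. The Morrey inequality (if $r>d$) or the Sobolev inequality (if $r<d$) then gives
\begin{equation}\label{eq:growth}
|w_p(y)|+(1+|y|)|\nabla w_p(y)|\leq C|p|\,(1+|y|)^{2-\nu_r}.
\end{equation}

{\it (c).} We first prove a local statement. Let $\ep_n\to0$ and $y_n\in\RR^d$. Then
\begin{equation}\label{eq:weak}
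\left.\begin{array}{l}u_n\rightharpoonup u\ \text{in}\ W^{2,q}_{loc},\\ -a(y_n+x/\ep_n):D^2u_n\to f\ \text{in}\ L^q_{loc}\end{array}\right\}\quad\Longrightarrow\quad-a^*:D^2u=M^*f .
\end{equation}
Multiply the system by $\varphi\,M^{per}(y_n+x/\ep_n)$, with $\varphi\in C_c^\infty$ scalar. The contribution of $\ta$ tends to zero. The tensor $N_n=(M^{per}\ap)(y_n+x/\ep_n)$ converges weakly-$*$ to $a^*$ and satisfies $\int N_n:D^2(\varphi u_n)=0$. Since $u_n\to u$ in $W^{1,q}_{loc}$,
$$\int\varphi\,N_n:D^2u_n=\int N_n:\left(\varphi D^2u_n-D^2(\varphi u_n)\right)\longrightarrow\int\varphi\,a^*:D^2u .$$
This proves \eqref{eq:weak}. The weak convergence in (c) follows from \eqref{eq:CZ}, which is scale invariant, and from uniqueness for \eqref{eq:hom}.

If $f\in C_c^\infty$, then $p(x)\in E$ and $|D^kp(x)|\leq C(1+|x|)^{-d-k}$. Set $z^\ep=u^*+\ep^2w_{p(x)}(x/\ep)$. By \eqref{eq:growth},
$$D^2z^\ep=D^2u^*+(D^2w_{p(x)})(x/\ep)+R^\ep,\qquad|R^\ep|\leq C\ep^{\nu_r}(1+|x|)^{-d}.$$
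Thus $a(\cdot/\ep):D^2(z^\ep-u^\ep)=a(\cdot/\ep):R^\ep$, and \eqref{eq:CZ} gives the rate.

{\it (d).} We use the compactness method of \cite{AL89}. Let $\|\cdot\|_R$ be the quadratic mean over $B_R(y)$. Applying \eqref{eq:CZ} with a cut-off, we have, for all $y$ and $R$,
\begin{equation}\label{eq:cacc}
\|D^2u\|_R\leq C\left(\|a:D^2u\|_{2R}+R^{-1}\|\nabla u\|_{2R}+R^{-2}\|u\|_{2R}\right).
\end{equation}
Set $W_p=\frac12H_{ij}x_ix_j+w_p$. We claim that there are $\omega\in(0,\frac14)$, $\delta>0$, $R_0\geq1$ and $C_0$, independent of $y$, with the following property. If $R\geq R_0$, $\|D^2u\|_R\leq1$ and $|a:D^2u|\leq\delta$ on $B_R(y)$, then
$$\|D^2(u-W_p)\|_{\omega R}\leq\omega^\beta\quad\text{for some }p=(H,0)\in E\text{ with }|H|\leq C_0 .$$

Suppose this fails along $R_n\to+\infty$ and $\delta_n\to0$, for functions $u_n$ and centres $y_n$. Modulo affine functions, a subsequence of $R_n^{-2}u_n(y_n+R_n\cdot)$ converges weakly in $H^2(B_1)$ to some $v$. By \eqref{eq:weak}, $a^*:D^2v=0$, so $|D^2v|+|D^3v|\leq C_0$ on $B_{1/2}$. Take $H=D^2v(0)$. Since $(D^2w_p)(y_n+R_n\cdot)\rightharpoonup0$, the rescaled functions $u_n-W_p$ converge in $H^1(B_1)$, modulo affine functions, to $v$ minus its Taylor polynomial of degree two. Then \eqref{eq:cacc} gives
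$$\limsup\|D^2(u_n-W_p)\|_{\omega R_n}\leq C_1\omega ,$$
with $C_1$ independent of $\omega$. This is a contradiction if $\omega$ has been chosen so that $C_1\omega<\omega^\beta$.

Now rescale (d), so that $y=x_0/\ep$, $R=1/\ep$ and $-a:D^2u=f$. Since $a^*[e_1]$ is invertible, there is $p=(H,f(y))\in E$ with $|p|\leq C|f(y)|$. We subtract $W_p$, use \eqref{eq:cacc} and normalize. We may then assume $\|D^2u\|_R\leq1$ and $|f(z)|\leq\delta(|z-y|/R)^\beta$. Iterating the claim gives $p_k$ with
$$\|D^2(u-W_{p_k})\|_{\omega^kR}\leq\omega^{k\beta},\qquad|p_k-p_{k-1}|\leq C_0\,\omega^{(k-1)\beta},$$
as long as $\omega^{k-1}R\geq R_0$. Since $|D^2W_p|\leq C|p|$, the quadratic mean of $D^2u$ is bounded on a ball of radius comparable to $1$. The Schauder estimate concludes the proof. \finpf

\section{The critical contrast}\label{sec:critical}

We now ask which bound on the contrast guarantees (L1) and (L2). The answer is contained in the next two statements.

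\begin{theorem}\label{th:below}
Let $\kappa\geq0$ be such that $\vartheta=\sqrt d\,\kappa<1$.
\begin{description}
\item[(a)] If $a$ satisfies \eqref{eq:hyp} and $\kappa(a)\leq\kappa$, then (L1) and (L2) hold. One may normalize $M^*=I$, and then
\begin{equation}\label{eq:cordes}
|(a^*-I):H|\leq\vartheta\,|H|\qquad\text{for all }H\in\HH .
\end{equation}
\item[(b)] Let $\Omega$ be smooth, bounded and convex, and let $a_n$ be measurable with $\kappa(a_n)\leq\kappa$. The Dirichlet problems are well posed. There is a measurable $a^*(x)$ satisfying \eqref{eq:cordes} such that, along a subsequence, $S_{a_n}f\rightharpoonup S_{a^*}f$ in $H^2(\Omega)$ for all $f\in L^2(\Omega)$. If $a_n=a(\cdot/\ep_n)$ with $a$ as in (a) and $\ep_n\to0$, the whole sequence converges, and the limit is given by the constant tensor of (a).
\end{description}
\end{theorem}

\begin{theorem}\label{th:sharp}
Let $m\geq2$ and $\kappa>1/\sqrt d$. There is a smooth, symmetric, periodic $a$ with $\kappa(a)<\kappa$ such that $a:D^2u=0$ has a nonconstant periodic solution. In particular, \eqref{eq:CZ} fails for every $q$. If $m\geq2d$, there is such an $a$ with $\kappa(a)=1/\sqrt d$.
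\end{theorem}

Consequently, the estimate of \cite{BLL} holds for all symmetric systems with eigenvalues in $[\lambda,\Lambda]$ if and only if
$$\frac\Lambda\lambda<\frac{\sqrt d+1}{\sqrt d-1}.$$
The critical ratio is $3+2\sqrt2$ for $d=2$ and $2+\sqrt3$ for $d=3$.

\pf{Theorem \ref{th:below}} Let $b$ be a tensor, and view each row $H_{i\cdot}$ as an element of $(\RR^m)^d$. Then $b:H=\sum_i(bH_{i\cdot})_i$, so
\begin{equation}\label{eq:key}
|b:H|\leq\|b\|\sum_i|H_{i\cdot}|\leq\sqrt d\,\|b\|\,|H| .
\end{equation}

(a) Since $\|D^2u\|_{L^2}=\|\Delta u\|_{L^2}$, inequality \eqref{eq:key} gives \eqref{eq:CZ} for $q=2$, and Theorem~\ref{th:criterion} applies. Note that $\kappa(\ap)\leq\kappa$, because $\ta$ tends to zero at infinity. For $p=(H,F)\in E$ and $w=w_p^{per}$, we have $(\ap-I):(H+D^2w)=-(F+H_{kk})-\Delta w$. Hence
$$|F+H_{kk}|^2+\langle|\Delta w|^2\rangle\leq\vartheta^2\left(|H|^2+\langle|\Delta w|^2\rangle\right),$$
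and $|F+H_{kk}|\leq\vartheta|H|$. Taking $H=0$ shows that $M^*$ is injective. Once $M^*=I$, we have $F=-a^*:H$, and \eqref{eq:cordes} follows.

(b) In a convex domain, $\|D^2u\|_{L^2}\leq\|\Delta u\|_{L^2}$ on $H^2\cap H^1_0$ \cite[Chapter 3]{Gri}. By contraction, the Dirichlet problem is well posed, with a uniform $H^2$ bound, for every coefficient satisfying \eqref{eq:cordes}. We extract a subsequence such that $u_n=S_{a_n}f\rightharpoonup u=Sf$ for all $f$.

The functions $g_n=(a_n-I):D^2u_n$ converge weakly to $g=-\Delta u-f$, and $g_n-g=-\Delta(u_n-u)$. For $0\leq\varphi\in C_c^\infty(\Omega)$, integration by parts shows that $\int\varphi|D^2(u_n-u)|^2$ and $\int\varphi|\Delta(u_n-u)|^2$ have the same limit $l$ along a further subsequence. Passing to the limit in $|g_n|^2\leq\vartheta^2|D^2u_n|^2$ gives
$$\int\varphi|g|^2+l\leq\vartheta^2\left(\int\varphi|D^2u|^2+l\right).$$
Thus $|g|\leq\vartheta|D^2u|$ almost everywhere.

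The operator $A=-\Delta S$ therefore satisfies $\|Af-f\|\leq\vartheta\|Af\|$ in $L^2$. It follows that $(1-t)+tA$ is bounded from below, uniformly for $t\in[0,1]$, so $A$ is invertible. Hence $g$ is a linear function of $u\in H^2\cap H^1_0$, pointwise dominated by $\vartheta|D^2u|$. Comparing $u$ with functions that are quadratic on a given compact subset, we obtain $g=(a^*(x)-I):D^2u$ with $a^*$ satisfying \eqref{eq:cordes}. The last assertion follows from \eqref{eq:weak} and uniqueness for the limit problem. \finpf

Equality in \eqref{eq:key} requires, roughly, $d$ pure second derivatives of equal length whose sum is only $\sqrt d$ times as long. Two components suffice for this: in the plane, one adds each new vector at a right angle to the sum of the previous ones. The next lemma turns this remark into smooth functions. We identify $\RR^2$ with $\CC$, and we write $\|\cdot\|$ for the operator norm of a complex matrix.

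\begin{lemma}\label{lm:corr}
Let $\kappa'>1/\sqrt d$ and $R>1$.
\begin{description}
\item[(a)] There are $\tau>0$ and periodic functions $v_t:\RR^d\to\CC$, $0\leq t\leq\tau$, smooth in $(t,x)$, such that $v_0=0$ and, everywhere,
$$\|D^2v_t\|\leq\kappa'|1+\Delta v_t|,\qquad|1+\Delta v_t|\geq\tfrac12,\qquad|1+\Delta v_\tau|\geq R .$$
\item[(b)] There is a smooth periodic $u:\RR^d\to\CC$ such that, everywhere, no $\partial_k^2u$ vanishes and $|\Delta u|<\kappa'\sum_k|\partial_k^2u|$.
\end{description}
\end{lemma}

\pf{Lemma \ref{lm:corr}} There is no implicit summation in this proof. Let $\tau=R+1$. For $0\leq t\leq\tau$, set
$$r_k=\sqrt{1+kt^2},\qquad\alpha_k=\arctan(t/r_{k-1}),$$
so that $\cos\alpha_k=r_{k-1}/r_k$ and $\sin\alpha_k=t/r_k$. Let $s$ be a smooth, odd, $1$-periodic function with $|s|\leq1$, and with $|s|=1$ outside a set of measure $\delta$ in each period. The function $g_k=e^{i\alpha_ks}$ has a real mean $\mu_k=\cos\alpha_k+O(\delta)$, which is positive for small $\delta$. Moreover, $\operatorname{Re}g_k\geq\cos\alpha_k$.

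Let $h_k$ be the periodic function with mean zero such that $h_k''=g_k/\mu_k-1$. For a large integer $N$, define
$$Z_0=1,\qquad Z_k=Z_{k-1}\,\frac{g_k(N^kx_k)}{\mu_k},\qquad v_t=\sum_{k=1}^dN^{-2k}Z_{k-1}\,h_k(N^kx_k).$$
Then $v_0=0$. The derivatives of order $j$ of $Z_{k-1}$ are $O(N^{j(k-1)})$. Therefore
$$D^2v_t=\operatorname{diag}(z_1,\dots,z_d)+O(1/N),\qquad z_k=Z_k-Z_{k-1},$$
and $1+\Delta v_t=Z_d+O(1/N)$. We have $|Z_k|=r_k+O(\delta)$ and
\begin{equation}\label{eq:zk}
|z_k|^2=|Z_k|^2\left(1+\mu_k^2-2\mu_k\operatorname{Re}g_k\right)\leq r_k^2\sin^2\alpha_k+O(\delta)=t^2+O(\delta),
\end{equation}
uniformly in $t$. Since $t\leq r_d/\sqrt d$ and $r_d\geq\max(1,t)$, assertion (a) follows by taking $\delta$ small and then $N$ large.

For (b), fix $t$ so large that $1+r_d<\kappa'd\,t$. Repeat the construction with $g_k=-e^{i(\pi-\alpha_k)s}$. The mean is still real and equal to $\cos\alpha_k+O(\delta)$, but now $\operatorname{Re}g_k\leq\cos\alpha_k$. The inequality in \eqref{eq:zk} is reversed. For small $\delta$ and large $N$, the resulting function $u$ satisfies $|\partial_k^2u|\geq t-o(1)$ and $|\Delta u|\leq1+r_d+o(1)$. \finpf

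\pf{Theorem \ref{th:sharp}} Take $u$ from Lemma~\ref{lm:corr}(b), with $\kappa'=\min(\kappa,1)$. Let $b_{ij}=0$ for $i\neq j$, and, for each $k$, let
$$b_{kk}\,\zeta=-\frac{\Delta u}{\sum_l|\partial_l^2u|}\,\frac{\partial_k^2u}{|\partial_k^2u|}\,\bar\zeta,\qquad\zeta\in\CC .$$
This is a symmetric real $2\times2$ matrix of norm less than $\kappa'$, and $b:D^2u=-\Delta u$. We extend $b$ by zero to the other components and take $a=I+b$.

If $m\geq2d$, take $u=(e^{2\pi ix_1},\dots,e^{2\pi ix_d})$, for which $|\Delta u|=d^{-1/2}\sum_k|\partial_k^2u|$. Let $b_{kk}$ be $d^{-1/2}$ times the reflection that exchanges the distinct unit vectors $\partial_k^2u/|\partial_k^2u|$ and $-\Delta u/|\Delta u|$. Again $b:D^2u=-\Delta u$. \finpf

\begin{remark}
The functions $u(x/\ep)$ are bounded solutions to \eqref{eq:main} with $f=0$. Above the threshold there is thus no uniform modulus of continuity, and no analogue of the Krylov--Safonov theorem, even for $d=m=2$.
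\end{remark}

\section{Periodic coefficients above the critical contrast}\label{sec:periodic}

Above the threshold, the homogenized tensor is subject to no constraint at all.

\begin{theorem}\label{th:universal}
Let $m$ be even, let $\kappa>1/\sqrt d$, and let $a^*$ be any constant tensor with $a^*_{ij}=a^*_{ji}$. There is an analytic periodic $a$ with $\kappa(a)<\kappa$ that has the following properties.
\begin{description}
\item[(a)] The periodic solutions to $a:D^2u=0$ are the constants. There is a unique periodic $M$ with $\partial_{ij}(Ma_{ij})=0$ and $\langle M\rangle=I$, and it satisfies $\langle Ma\rangle=a^*$.
\item[(b)] Let $f\in L^2_{loc}(\Omega)$. If solutions $u^\ep\in H^2_{loc}(\Omega)$ to \eqref{eq:main} converge weakly to $u$ in $L^2_{loc}(\Omega)$ along a sequence $\ep\to0$, then $-a^*:D^2u=f$.
\item[(c)] If $\det a^*[\xi]\not\equiv0$ and $\Omega$ is convex, every smooth solution to $a^*:D^2u=0$ in $\Omega$ is a locally uniform limit, as $\ep\to0$, of solutions to $a(\cdot/\ep):D^2u^\ep=0$.
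\end{description}
\end{theorem}

For example, the smooth solutions of the wave equation are exactly the smooth local limits of solutions to a strongly elliptic periodic system with two unknowns.

The idea is to construct an invertible invariant measure with mean zero, and then to perturb it. Unwanted solutions are removed by a transversality argument, based on two elementary facts.

\begin{lemma}\label{lm:generic}
{\bf (i)} Let $L$ be a Fredholm operator and $L'$ a bounded operator between two Hilbert spaces. If $\dim\ker(L+tL')\geq\dim\ker L$ for all small $t$, then $L'(\ker L)\subset\operatorname{Ran}L$.

\noindent{\bf (ii)} Let $\phi$ be a smooth solution to $a:D^2\phi=0$, where $a[\nu]$ is invertible for all $\nu\neq0$. Let $\chi$ be a smooth real function such that $\partial_l(\chi\,\partial_{ij}\phi)$ is symmetric in $(l,i)$. Then, at each point, $\nabla\chi=0$ or $D^2\phi=0$.
\end{lemma}

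\pf{Lemma \ref{lm:generic}} (i) Any $x\in\ker(L+tL')$ lies within $C|t|\|x\|$ of $\ker L$. For small $t$, the orthogonal projection from $\ker(L+tL')$ to $\ker L$ is therefore injective, hence onto. So each $x_0\in\ker L$ is a limit of vectors $x_t\in\ker(L+tL')$. Then $L'x_t=-Lx_t/t$ belongs to the range of $L$, which is closed.

(ii) With $\nu=\nabla\chi$, we have $\nu_l\partial_{ij}\phi=\nu_i\partial_{lj}\phi$. If $\nu\neq0$, this forces $D^2\phi=c\,\nu\otimes\nu$ for some $c\in\RR^m$. Then $a[\nu]c=0$, so $c=0$. \finpf

\pf{Theorem \ref{th:universal}} We may assume $\kappa<1$. Apply Lemma~\ref{lm:corr}(a) with $1/\sqrt d<\kappa'<\kappa$ and $R$ large, and approximate $v_\tau$ in $C^2$. This gives a trigonometric polynomial $v$ with $\|D^2v\|<\kappa|\Delta v|$ everywhere. We let complex numbers act on $\RR^m=\CC^{m/2}$ and set $M_0=\Delta v$. This matrix is everywhere invertible and has mean zero.

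Let $X$ be the space of real tensor-valued trigonometric polynomials $N$ such that $N_{ij}=N_{ji}$, $\langle N\rangle=0$ and $\partial_{ij}N_{ij}=0$. The set
$$\mathcal U=\{N\in X:\ \kappa(M_0^{-1}N)<\kappa\}$$
is open for the uniform norm, and it contains $N_{ij}=\Delta v\,\delta_{ij}-\partial_{ij}v$. For $N\in\mathcal U$, the operator $L_N=N:D^2$ is Fredholm of index zero between the mean-zero subspaces of $H^2_{per}$ and $L^2_{per}$. Choose $N\in\mathcal U$ so that $\dim\ker L_N$ is minimal. We claim that $L_N$ is invertible.

Otherwise, there are nonconstant $\phi$ and $\psi$ in its kernel and cokernel. They solve elliptic systems with analytic coefficients, so they are analytic. By Lemma~\ref{lm:generic}(i), $\langle\psi\cdot N':D^2\phi\rangle=0$ for all $N'\in X$. Hence, for each component $\chi$ of $\psi$, the Fourier coefficient of $\chi D^2\phi$ at any frequency $k\neq0$ has the form $c\,k\otimes k$. It follows that $\partial_l(\chi\,\partial_{ij}\phi)$ is symmetric in $(l,i)$. Lemma~\ref{lm:generic}(ii) and analyticity show that $\phi$ or $\psi$ is constant, which proves the claim.

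(a) For small $\delta>0$, set
$$a=(M_0+\delta I)^{-1}(N+\delta a^*),\qquad M=I+M_0/\delta .$$
Then $\kappa(a)<\kappa$, and $(N+\delta a^*):D^2$ is still injective on mean-zero functions. The kernel of $a:D^2$ thus consists of the constants, and its cokernel has dimension $m$. Since $Ma=a^*+N/\delta$, assertion (a) follows.

(b) Let $A=Ma$. By (a), the adjoint cell problems
$$\partial_{ij}(\chi^kA_{ij})=-2\partial_iA_{ik},\qquad\partial_{ij}(\chi^{kl}A_{ij})=a^*_{kl}-A_{kl}-2\partial_i(\chi^kA_{il})$$
have smooth periodic solutions, because their right-hand sides have mean zero. For a row vector $\varphi\in C_c^\infty(\Omega)$, set
$$\varphi^\ep=\varphi+\ep\,\partial_k\varphi\,\chi^k(\cdot/\ep)+\ep^2\,\partial_{kl}\varphi\,\chi^{kl}(\cdot/\ep).$$
Then $\partial_{ij}(\varphi^\ep A_{ij}(\cdot/\ep))=\partial_{kl}\varphi\,a^*_{kl}+O(\ep)$ uniformly. We test \eqref{eq:main} with $\varphi^\ep M(\cdot/\ep)$ and pass to the limit.

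(c) Set $w^0=I$ and $w^1=0$. For $k\geq2$, the Fredholm alternative gives, inductively, periodic tensors $w^k$ and constant tensors $a^{*,k}$ such that
$$a_{ij}\partial_{ij}w^k_{l_1\dots l_k}+2a_{il_k}\partial_iw^{k-1}_{l_1\dots l_{k-1}}+a_{l_{k-1}l_k}w^{k-2}_{l_1\dots l_{k-2}}=a^{*,k}_{l_1\dots l_k},$$
with $a^{*,2}=a^*$. For every polynomial $P$, we then have
$$a(\cdot/\ep):D^2\Big(\sum_{k\geq0}\ep^kw^k(\cdot/\ep)D^kP\Big)=\sum_{k\geq2}\ep^{k-2}a^{*,k}D^kP .$$
Since $\det a^*[\xi]\not\equiv0$, Cramer's rule shows that $a^*:D^2$ maps the polynomials of degree at most $n$ onto those of degree at most $n-2$. Any polynomial solution $P$ to $a^*:D^2P=0$ can therefore be perturbed into $P^\ep=P+O(\ep)$ that cancels the right-hand side above. This proves (c) for polynomials.

In a convex open set, linear combinations of exponential-polynomial solutions to a constant-coefficient system are dense among its smooth solutions \cite[Section 7.6]{Hor}. These solutions are entire, and their Taylor polynomials are again solutions, by homogeneity. A diagonal argument concludes the proof. \finpf

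\begin{remark}
In this example, $(w,F)\mapsto a:D^2w+F$ is an isomorphism from pairs with $\langle w\rangle=0$ onto $L^2_{per}$. So $a^*$ depends continuously on $a$ in the uniform norm. If $\det a^*[\xi]$ takes both signs, then (L1) fails for all nearby periodic coefficients. Above the threshold, \eqref{eq:CZ} thus fails on an open set of coefficients.
\end{remark}

\section{Local defects above the critical contrast}\label{sec:defects}

In this section, $m\geq2$, $\kappa>1/\sqrt d$, $\ap=I$, and $\Omega$ is a smooth bounded domain. We denote by $G$ the fundamental solution of $-\Delta$, by $G_\Omega(x,y)=G(x-y)+h(x,y)$ the Green function of $\Omega$, and we set $u^0=S_If$. Our first result shows that one fixed defect may change the homogenized equation.

\begin{theorem}\label{th:dirac}
Assume that $0\in\Omega$ and $D_x^2h(0,0)\neq0$, as is the case for a ball not centred at the origin. There are $\ta\in C_c^\infty(\RR^d)$, a vector $c\neq0$ and a nonzero linear form $\ell$ on $\HH$ with the following properties. The coefficient $a=I+\ta$ satisfies $\kappa(a)<\kappa$. The Dirichlet problem for \eqref{eq:main} is well posed for small $\ep$. For all $f\in C^\infty(\overline\Omega)$, its solution satisfies
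$$u^\ep\longrightarrow u^0+\ell\big(D^2u^0(0)\big)\,G_\Omega(\cdot,0)\,c\qquad\text{in }L^1(\Omega).$$
Moreover, there is no invariant measure $I+\tilde M$ with $\tilde M\in L^q$, $1<q<+\infty$. For some trace-free $H$, the equation $a:(H+D^2w)=0$ has no strictly subquadratic solution.
\end{theorem}

With finitely many defects, any behaviour can be obtained. The following statement is our main result. It should be compared with Theorem~\ref{th:below}(b).

\begin{theorem}\label{th:dense}
Let $f_1,\dots,f_n\in C^\infty(\overline\Omega;\RR^m)$ be linearly independent, let $u_1,\dots,u_n\in L^1(\Omega;\RR^m)$ be arbitrary, and let $\eta>0$. There is a smooth $a$ with $\kappa(a)<\kappa$, equal to $I$ outside finitely many balls of total volume less than $\eta$, such that the Dirichlet problem is well posed and
$$\|S_af_i-u_i\|_{L^1(\Omega)}<\eta\qquad\text{for }i=1,\dots,n .$$
In other words, the operators $S_a$ are dense, for pointwise convergence, in the set of all linear maps from $C^\infty(\overline\Omega;\RR^m)$ to $L^1(\Omega;\RR^m)$.
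\end{theorem}

Both proofs rely on a defect for which (L2) fails in a controlled way. It has a bound state that behaves like $G$ at infinity, and an adjoint state that does not see polynomials of low degree. After a small adjustment, such a defect reads a prescribed combination of derivatives of the ambient field and emits a Dirac mass proportional to it.

\subsection{A resonant defect}

We may assume $\kappa<1$. Let $B$ be the unit ball. Let $\theta=\exp(-1/(1-|x|^2))$ in $B$ and $\theta=0$ outside. For $\sigma=(\sigma_{ij})$ with entries in $\RR^m$, we write $\sigma\cdot H=\sigma_{ij}\cdot H_{ij}$ and
$$K^*\sigma=K_{ij}\sigma_{ij}=-G*\partial_{ij}\sigma_{ij} .$$
We denote by $\ta^T\psi$ the family $(\ta_{ij}^T\psi)$, and by $\Pi_\psi$ the orthogonal projection of $\RR^m$ onto the hyperplane orthogonal to $\psi\neq0$.

If $\ta$ is supported in $\overline B$, then $T=1+\ta:K$ preserves $L^2(B)$ and induces the identity on the quotient. By Lemma~\ref{lm:fredholm}, its restriction to $L^2(B)$, still denoted by $T$, has index zero. Its adjoint is $T^*\psi=\psi+K^*(\ta^T\psi)$.

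Fix $J\geq2$, and let $\mathcal P_J$ be the space of $\RR^m$-valued polynomials of degree at most $J$. For a linear form $\Lambda$ on $\mathcal P_J$ that vanishes on affine functions, the Riesz theorem gives $\sigma[\Lambda]=\theta\,D^2P_\Lambda$, with $P_\Lambda\in\mathcal P_J$, depending linearly on $\Lambda$ and such that
$$\int\sigma[\Lambda]\cdot D^2P=\Lambda(P)\qquad\text{for all }P\in\mathcal P_J .$$

\begin{lemma}\label{lm:resonant}
Let $c\in\RR^m\setminus\{0\}$. There is a smooth $\ta$, supported in $\overline B$, with $\sup\|\ta\|<\kappa$, such that the following holds. The kernel of $T$ is spanned by a function $\rho$ with $\int\rho=c$. The kernel of $T^*$ is spanned by a function $\psi\in C^\infty(\overline B)$ that has no zero in $\overline B$. Finally, $\sigma=\ta^T\psi$ satisfies
\begin{equation}\label{eq:moments}
\int\sigma\cdot D^2P=0\qquad\text{for all }P\in\mathcal P_J .
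\end{equation}
\end{lemma}

\pf{Lemma \ref{lm:resonant}} In the first two steps we only use two components, and we write $\RR^2=\CC\subset\RR^m$.

\medskip\noindent{\bf Step 1: an adjoint state without zeros.} Let $Y\subset C(\overline B;\CC)$ be the space of functions $-K^*\sigma$, where $\sigma\in C_c^\infty(B;\CC^{d\times d})$ satisfies \eqref{eq:moments}. Let $\mu$ be a measure on $\overline B$ that annihilates $Y$. Then $D^2(G*\mu)$ annihilates all such $\sigma$, so $G*\mu$ coincides in $B$ with a polynomial of degree at most $J$.

It follows that $\mu|_B$ has a polynomial density of degree at most $J-2$. In $B$, the potential of this density is a polynomial of degree at most $J$. The same is then true of the potential of $\mu|_{\partial B}$, and so $\mu|_{\partial B}$ is a sum of spherical harmonics of degree at most $J$.

The annihilator of $Y$ is therefore finite-dimensional, and $\int e^{ikx_1}d\mu\to0$ as $k\to+\infty$ for each of its elements. By the Hahn--Banach theorem, the distance from $e^{ikx_1}$ to $Y$ tends to zero. Hence $Y$ contains a function $\psi^0=-K^*\sigma^0$ with no zero in $\overline B$.

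\medskip\noindent{\bf Step 2: reduction of the contrast.} Fix $1/\sqrt d<\kappa'<\kappa$. Choose $R$ so that $\|\sigma^0\|\leq\frac12(\kappa-\kappa')R\,|\psi^0|$ in $B$, and let $v_t$ be given by Lemma~\ref{lm:corr}(a). Let $t\in C_c^\infty(B)$ take values in $[0,\tau]$, with $t=\tau$ on the support of $\sigma^0$. Since $v_0=0$, the function
$$\varphi_n(x)=n^{-2}\psi^0(x)\,v_{t(x)}(nx)$$
belongs to $C_c^\infty(B)$. Set $\sigma^1=\sigma^0-D^2\varphi_n$ and $\psi^1=-K^*\sigma^1=\psi^0+\Delta\varphi_n$. Then
$$\psi^1=\psi^0\,\big(1+(\Delta v_t)(nx)\big)+O(1/n),\qquad\sigma^1=\sigma^0-\psi^0\,(D^2v_t)(nx)+O(1/n).$$
For large $n$, the function $|\psi^1|$ is thus bounded from below on $\overline B$, and $\|\sigma^1\|\leq\kappa''|\psi^1|$ with a fixed $\kappa''<\kappa$. The integrals \eqref{eq:moments} for $\sigma^1$ are $O(n^{-2})$.

We fix $n$ large and approximate $\sigma^1/\theta$ by a polynomial in $C^1(\overline B)$. We then restore \eqref{eq:moments} by subtracting a small $\sigma[\Lambda]$. This produces $\sigma$, equal to $\theta$ times a polynomial and satisfying \eqref{eq:moments}, such that $\psi=-K^*\sigma$ satisfies $\|\sigma\|<\kappa|\psi|$ on $\overline B$. The function $\psi$ is smooth, and it is analytic in $B$.

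\medskip\noindent{\bf Step 3: a one-dimensional kernel with nonzero integral.} Let $\mathcal U$ be the set of smooth tensors $\ta$, supported in $\overline B$ and analytic in $B$, such that
$$\sup\|\ta\|<\kappa\qquad\text{and}\qquad\partial_{ij}(\ta_{ij}^T\psi-\sigma_{ij})=0\ \text{ in }\RR^d .$$
It contains $\ta_{ij}=\psi\otimes\sigma_{ij}/|\psi|^2$. For each $\ta\in\mathcal U$, we have $T^*\psi=0$, and $\ta^T\psi$ satisfies \eqref{eq:moments}. Fix $e\in\RR^m\setminus\{0\}$, and let $\psi^\perp$ be the orthogonal complement of $\psi$ in $L^2(B)$. The operator
$$L:L^2(B)\to\psi^\perp\times\RR,\qquad Lg=\Big(Tg,\ e\cdot\int g\Big),$$
has index zero. Choose $\ta\in\mathcal U$ so that $\dim\ker L$ is minimal, and set $a=I+\ta$. We claim that $L$ is invertible.

Otherwise, there are $g\neq0$ in $\ker L$ and $(\psi',s)\neq0$ in $\psi^\perp\times\RR$ such that $\psi'=-K^*(\ta^T\psi')-se$ in $B$. This formula extends $\psi'$ to a solution of $\partial_{ij}(a_{ij}^T\psi')=0$ in $\RR^d$. Likewise, $\phi=-G*g$ solves $a:D^2\phi=0$ in $\RR^d$. Both are smooth, and analytic in $B$. Since $g\neq0$, we have $D^2\phi\neq0$ on a dense subset of $B$.

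By Lemma~\ref{lm:generic}(i), $\int\psi'\cdot b:D^2\phi=0$ for every direction $b$ tangent to $\mathcal U$. We first take $b_{ij}=\theta\,\Pi_\psi P_{ij}$, with arbitrary polynomial matrices $P_{ij}$. This gives $(\Pi_\psi\psi')\otimes\partial_{ij}\phi=0$ in $B$. Thus $\psi'=\chi\psi$, with $\chi$ scalar and smooth on $\overline B$. We next take
$$b_{ij}=\psi\otimes\partial_l(\theta P_{lij})/|\psi|^2,$$
with $\RR^m$-valued polynomials $P_{lij}=-P_{ilj}$. This gives $\int\chi\,\partial_l(\theta P_{lij})\cdot\partial_{ij}\phi=0$, so that $\partial_l(\chi\,\partial_{ij}\phi)$ is symmetric in $(l,i)$. By Lemma~\ref{lm:generic}(ii), $\chi$ is constant. Since $\psi'\in\psi^\perp$, we obtain $\psi'=0$ and then $s=0$, which proves the claim.

The range of $T$ is therefore $\psi^\perp$, and its kernel is spanned by some $\rho$ with $e\cdot\int\rho=1$. Conjugating $\ta$ by an orthogonal matrix and rescaling $\rho$, we obtain $\int\rho=c$. \finpf

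We shall perturb this defect through its adjoint state. If $(\psi',\sigma')$ is smooth and uniformly close to $(\psi,\sigma)$, with $\sigma'$ supported in $\overline B$, the tensor
\begin{equation}\label{eq:perturb}
\ta'_{ij}=\frac{\psi'\otimes\sigma'_{ij}}{|\psi'|^2}+\Pi_{\psi'}\ta_{ij}
\end{equation}
is smooth, supported in $\overline B$ and uniformly close to $\ta$. It satisfies $(\ta')^T\psi'=\sigma'$.

\subsection{Proofs of Theorems \ref{th:dirac} and \ref{th:dense}}

Let $x_1,\dots,x_N$ be distinct points of $\Omega$. In this subsection, there is no implicit summation over the indices $j,k$ that label them. We consider
$$a^\ep=I+\sum_k\ta_k^\ep\big((\cdot-x_k)/\ep\big),$$
where $\ta_k^\ep$ is supported in $\overline B$ and converges uniformly to a smooth $\ta_k$, with $\sup\|\ta_k\|<\kappa$. We assume that the kernel of $T_k=1+\ta_k:K$ is spanned by one function $\rho_k$, and we set
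$$c_k=\int\rho_k,\qquad G_k=G_\Omega(\cdot,x_k)\,c_k .$$
For $\gamma\in L^2(B)$, define
$$U_k^\ep\gamma(x)=\int_BG_\Omega(x,x_k+\ep z)\gamma(z)\,dz,\qquad\mathcal H_k^\ep\gamma(y)=\int_BD_x^2h(x_k+\ep y,x_k+\ep z)\gamma(z)\,dz .$$
Then $(D^2U_k^\ep\gamma)(x_k+\ep\,\cdot)=-\ep^{-d}K\gamma+\mathcal H_k^\ep\gamma$ in $B$. Writing $u=u^0+\sum_kU_k^\ep\gamma_k$, we see that, for small $\ep$, the Dirichlet problem for $a^\ep$ is equivalent to the system
\begin{equation}\label{eq:LS}
\gamma_k+\ta_k^\ep:(K-\ep^d\mathcal H_k^\ep)\gamma_k=\ep^d\,\ta_k^\ep:(D^2V_k)(x_k+\ep\,\cdot),\qquad V_k=u^0+\sum_{j\neq k}U_j^\ep\gamma_j,
\end{equation}
for $\gamma=(\gamma_k)\in L^2(B)^N$.

\begin{lemma}\label{lm:limit}
Let $\lambda^\ep:L^2(B)^N\to\RR^N$ be bounded linear maps converging in norm to $\lambda$. Let $\beta^\ep:C^\infty(\overline\Omega)\to\RR^N$ be linear maps converging pointwise to $\beta$. Assume that, for $f\in C^\infty(\overline\Omega)$, every solution to \eqref{eq:LS} satisfies $\lambda^\ep(\gamma)=\beta^\ep(f)$. Assume also that $s\mapsto\lambda(s_1\rho_1,\dots,s_N\rho_N)$ is injective on $\RR^N$. Then the Dirichlet problem is well posed for small $\ep$ and, for $f\in C^\infty(\overline\Omega)$,
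$$S_{a^\ep}f\longrightarrow u^0+\sum_ks_kG_k\quad\text{in }L^1(\Omega),\qquad\text{where }\lambda(s_1\rho_1,\dots,s_N\rho_N)=\beta(f).$$
\end{lemma}

\pf{Lemma \ref{lm:limit}} The map $\gamma\mapsto((T_k\gamma_k)_k,\lambda(\gamma))$ is injective with closed range, so it is bounded from below. For smooth $f$, a solution to \eqref{eq:LS} satisfies
$$\|T_k\gamma_k\|\leq o(1)\|\gamma\|+C\ep^d\|u^0\|_{C^2},\qquad|\lambda(\gamma)-\beta^\ep(f)|\leq o(1)\|\gamma\| .$$
For $f=0$ and $\ep$ small, this forces $\gamma=0$. The system \eqref{eq:LS} is a small perturbation of $\operatorname{diag}(T_k)$, so it has index zero and is uniquely solvable. The same inequalities show that the solutions are bounded and converge to $(s_k\rho_k)_k$. Finally, $z\mapsto G_\Omega(\cdot,z)$ is continuous with values in $L^1(\Omega)$. \finpf

\pf{Theorem \ref{th:dirac}} Apply Lemma~\ref{lm:resonant} with $J=2$ and any $c^0\neq0$. Set $H=D_x^2h(0,0)\,c^0\in\HH$, which is nonzero and trace-free. For small $t>0$, we use \eqref{eq:perturb} with $\sigma'=\sigma+t\theta H$ and $\psi'=-K^*\sigma'$.

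The new operator $T$ satisfies $T^*\psi'=0$, and it is close to the previous one. Its kernel is therefore spanned by one function $\rho$, whose integral $c$ is close to $c^0$. We fix $t$ so small that $H\cdot(D_x^2h(0,0)\,c)>0$, and we call $\ta$ the resulting defect. By \eqref{eq:moments},
\begin{equation}\label{eq:sensor}
\int\psi'\cdot\ta:X=\int\sigma'\cdot X=t\Big(\int\theta\Big)\,H\cdot X\qquad\text{for all }X\in\HH .
\end{equation}
We take $N=1$, $x_1=0$ and $\ta_1^\ep=\ta$. Pairing \eqref{eq:LS} with $\psi'$ gives
$$-\int\sigma'\cdot\mathcal H_1^\ep\gamma=\int\sigma'\cdot(D^2u^0)(\ep\,\cdot).$$
By \eqref{eq:sensor}, Lemma~\ref{lm:limit} applies. It yields the convergence, with
$$\ell(X)=-\frac{H\cdot X}{H\cdot(D_x^2h(0,0)\,c)} .$$

Suppose that $I+\tilde M$ were an invariant measure with $\tilde M\in L^q$. Then $\int(\tilde M\,Tg+\ta:Kg)=0$ for all $g\in L^{q'}(\RR^d)$. For $g=\rho$, this reads $-\int\rho=0$, which is false.

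Suppose that $w$ were strictly subquadratic with $a:(H+D^2w)=0$. Then $g=\Delta w$ is supported in $\overline B$, and $D^2w=Kg$ by Liouville's theorem. So $Tg=-\ta:H$. Pairing with $\psi'$ contradicts \eqref{eq:sensor}. \finpf

\pf{Theorem \ref{th:dense}}

\noindent{\bf Step 1: arbitrary point interactions.} Let $x_1,\dots,x_N\in\Omega$ be distinct, and let $c_1,\dots,c_N$ be nonzero vectors. Consider linear forms
$$\Lambda_k(u)=\sum_{2\leq|\iota|<J}\lambda_{k,\iota}\cdot\partial^\iota u(x_k),\qquad\lambda_{k,\iota}\in\RR^m,$$
where $\iota$ is a multi-index. Assume that the linear system
\begin{equation}\label{eq:network}
s_k-\sum_{j\neq k}s_j\,\Lambda_k(G_j)=\Lambda_k(u^0),\qquad1\leq k\leq N,
\end{equation}
is nonsingular. We construct $a^\ep$ as above such that $S_{a^\ep}f\to u^0+\sum_ks_kG_k$ for all smooth $f$.

Let $\ta_k$, $\psi_k$ and $\sigma_k$ be given by Lemma~\ref{lm:resonant} for $c_k$ and $J$. Set
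\begin{align*}
\Lambda_k^\ep(P)&=\sum_\iota\ep^{J-|\iota|}\,\lambda_{k,\iota}\cdot\partial^\iota P(0),\qquad\sigma_k^\ep=\sigma_k+\sigma[\Lambda_k^\ep],\\
\psi_k^\ep&=-(K-\ep^d\mathcal H_k^\ep)^*\sigma_k^\ep+\ep^{d+J-2}\,c_k/|c_k|^2 .
\end{align*}
Then $(\psi_k^\ep,\sigma_k^\ep)\to(\psi_k,\sigma_k)$ uniformly on $\overline B$, and we define $\ta_k^\ep$ by \eqref{eq:perturb}.

Let $V$ be smooth near $x_k$. We expand $V(x_k+\ep y)$ to order $J$ in $y$ and use \eqref{eq:moments}. This gives
$$\int\sigma_k^\ep\cdot(D^2V)(x_k+\ep y)\,dy=\ep^{J-2}\Big(\Lambda_k(V)+O(\ep)\,\|V\|_{C^{J+1}(B_\ep(x_k))}\Big).$$
We now pair the $k$-th equation of \eqref{eq:LS} with $\psi_k^\ep$. By the definition of $\psi_k^\ep$, the left-hand side is exactly $\ep^{d+J-2}\,c_k\cdot\int\gamma_k/|c_k|^2$. Dividing by $\ep^{d+J-2}$, we obtain
$$\frac{c_k}{|c_k|^2}\cdot\int\gamma_k=\Lambda_k(u^0)+\sum_{j\neq k}\Lambda_k\Big(G_\Omega(\cdot,x_j)\int\gamma_j\Big)+O(\ep)\big(\|\gamma\|+\|u^0\|_{C^{J+1}}\big),$$
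where the remainder is linear in $(\gamma,f)$. For $\gamma=(s_k\rho_k)_k$, the limit relation is \eqref{eq:network}. Lemma~\ref{lm:limit} gives the claim.

\medskip\noindent{\bf Step 2: choice of the interactions.} We use $n$ defects to read the datum and to transmit it, and the remaining ones to build the solution. Set $u_i^0=S_If_i$.

By linear independence, there are points $x_1,\dots,x_n\in\Omega$ and vectors $\zeta_k\in\RR^m$ such that the matrix $(\zeta_k\cdot f_i(x_k))_{i,k}$ is invertible. By continuity, the points may be taken distinct. Applying the same change of basis to the $f_i$ and the $u_i$, we may assume that this matrix is the identity. We choose $c_1,\dots,c_n\neq0$ arbitrarily.

By the Hahn--Banach theorem, the functions $G_\Omega(\cdot,x)c$ span a dense subspace of $L^1(\Omega;\RR^m)$. We may therefore find further distinct points $x_{n+1},\dots,x_N$, nonzero vectors $c_k$ and numbers $s_k^i$ such that
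$$\Big\|u_i^0+\sum_{k>n}s_k^iG_k-u_i\Big\|_{L^1}<\eta/2\qquad\text{for }i=1,\dots,n .$$

Fix $k>n$. The functions $G_j$, $j\neq k$, are analytic on the connected set $\Omega\setminus\{x_j:j\neq k\}$, and they are singular at distinct points. No nontrivial combination of them is affine near $x_k$. Hence, for $J$ large, their derivatives of orders $2$ to $J-1$ at $x_k$ form linearly independent vectors.

The same is then true of the functions
$$u_i^0+tG_i\quad(i\leq n),\qquad G_j\quad(j>n,\ j\neq k),$$
for all but finitely many $t$. Indeed, a suitable minor is a polynomial in $t$ with nonzero leading coefficient. We fix a small $t>0$ for which this holds for all $k>n$. For $k>n$, we can now choose $\Lambda_k$ such that
$$\Lambda_k(u_i^0+tG_i)=s_k^i\quad(i\leq n),\qquad\Lambda_k(G_j)=0\quad(j>n,\ j\neq k).$$
For $k\leq n$, we set $\Lambda_k(u)=-t\,\zeta_k\cdot\Delta u(x_k)$. This form vanishes on every $G_j$ with $j\neq k$, and $\Lambda_k(u_i^0)=t\,\delta_{ik}$.

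With these choices, \eqref{eq:network} is triangular with unit diagonal. For $f=f_i$, its solution is $s_k=t\,\delta_{ik}$ for $k\leq n$ and $s_k=s_k^i$ for $k>n$. By Step 1,
$$S_{a^\ep}f_i\longrightarrow u_i^0+tG_i+\sum_{k>n}s_k^iG_k\qquad\text{in }L^1(\Omega).$$
Taking $t$ small and then $\ep$ small concludes the proof. \finpf

\begin{remark}
The defect of Theorem~\ref{th:dirac} is exceptional on the segment that joins it to the Laplacian. By Theorem~\ref{th:criterion}, the coefficient $I+t\ta$ satisfies \eqref{eq:CZ} for all but finitely many $t\in[0,1]$, and the defect is then invisible in the sense of Theorem~\ref{th:homog}.
\end{remark}

\begin{remark}
Several points are not settled here. The coefficients of Theorems~\ref{th:universal}, \ref{th:dirac} and \ref{th:dense} are not symmetric in general, unlike those of Theorem~\ref{th:sharp}. We do not treat odd $m$ in Theorem~\ref{th:universal}, nor the endpoint $\kappa(a)=1/\sqrt d$ when $2\leq m<2d$. Finally, above the threshold, (L1) and (L2) give homogenization in the whole space and interior estimates, and we do not know which further condition governs the Dirichlet problem.
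\end{remark}

\end{document}
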